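\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZd}{\mathbb{Z}^d}
\newcommand{\RRd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pb}{\P^\beta}
\newcommand{\Pbn}{\P^\beta_n}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leb}{\lambda^d}
\newcommand{\Camp}{\mathrm{C}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Non Number-Rigidity of $\beta$-Circular Riesz gases\\
via a one-particle identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

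\maketitle

\begin{abstract}
A $\beta$-circular Riesz gas is a thermodynamic limit, at inverse temperature
$\beta>0$, of particles on a $d$-dimensional torus with pair potential
$\norm{x}^{-s}$. For $d-1<s<d$, Dereudre and Vasseur constructed one such gas in
which a compact set of positive volume can contain any number of points, given
the configuration outside. We give a short and self-contained proof of their
theorem. It rests on an identity: the symmetrized relative entropy between the
uniform law and the law of one particle given the others is, on average,
$-2\beta$ times the energy per particle. Stability of the energy then suffices
to conclude. The proof applies to every $\beta$-circular Riesz gas and to every
exponent $0<s<d$.
\end{abstract}

{\it key words:} Gibbs point process, number-rigidity, Campbell measure,
relative entropy.

\section*{Introduction}

Particles repelling each other through the Riesz potential $g(x)=\norm{x}^{-s}$
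on $\RRd$ form a long range system as soon as $s<d$; see \cite{Lewin} for a
survey. One way to test the strength of this interaction is to ask whether the
infinite system is \emph{number-rigid} \cite{GP,HS}, that is, whether the
particles outside a bounded region determine how many lie inside. The answer is
positive for the logarithmic potential in dimensions one \cite{CN,DHLM} and two
\cite{GP,Leble}, and for the one-dimensional Riesz gases with $-2<s\le-1$
\cite{DD}.

Dereudre and Vasseur \cite{DV} obtained the first negative answer for a non
integrable potential. They work with $d-1<s<d$ and with the limits of periodic
systems, which they name $\beta$-circular Riesz gases. Their main theorem
provides one such gas for which the number of points in a compact set of positive
volume, given the exterior, takes each value with positive probability. To prove
it, they establish canonical Dobrushin-Lanford-Ruelle (DLR) equations, compare
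partition functions in order to select a subsequence along which the potential
is bounded in $L^1$, exchange the contents of two distant regions, and conclude
through an ergodic decomposition. Later Thoma \cite{Thoma} found non
number-rigid Coulomb gases ($s=d-2$, $d\ge3$) without DLR equations. He
transports a particle next to another one, and uses superharmonicity and
overcrowding estimates. This bounds, up to a small error, the conditional
probability of $k$ points in a large ball by those of $k-1$ and $k+1$ points.

The purpose of this note is a direct proof of the theorem of \cite{DV}. Consider
$n$ particles on the torus of volume $n$, and let $\rho$ be the conditional
density of the first one given the others, with respect to the uniform law.
Since the periodic potential has mean zero, a short computation shows that the
mean of $(\rho-1)\log\rho$ is $-2\beta$ times the mean energy per particle. By
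stability it is bounded uniformly in $n$. Now $(\rho-1)\log\rho$ is non-negative
and blows up both at $0$ and at $+\infty$, so that $\rho$ is rarely small and
rarely large. In the limit, neither adding nor removing a point can turn an
event of positive probability into a negligible one, and the theorem follows.

No DLR equation, special subsequence, ergodic theorem or overcrowding estimate
is involved. The argument also gives more than the original statement, since it
covers all the accumulation points and all the exponents $0<s<d$. For the
periodic model in dimension $d\ge2$, this includes the range $d-2<s\le d-1$,
where rigidity was conjectured in \cite{DV} and which is listed as open in
\cite{Thoma}.

Several ingredients come from earlier work. Stability and the vanishing mean of
the potential are already combined in \cite{DV}, to select the subsequence.
Passing to the limit in inequalities with a small additive error is done in
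\cite{DV,Thoma}, and moving a single particle in finite volume is the approach
of \cite{Thoma}. Palm and Campbell measures are related to tolerance and
rigidity in \cite{HS,DHLM}. The density $\rho$ is the normalized weight of
Widom's test particle \cite{Widom}. The mean of $(\rho-1)\log\rho$ is Jeffreys'
symmetrized relative entropy; it is a canonical counterpart of the modified
Fisher information of point processes \cite{Wu,DHS,HuSt}. The two preliminary
facts, stability and existence of a limit, are reproved by classical methods,
credited where they are used. What we have not found in the literature is the
use of the identity of Lemma~\ref{L:identity} to rule out rigidity.

Section~\ref{S:results} describes the model and states the results.
Section~\ref{S:proofs} contains the proofs, which use only textbook theorems. A
reader who knows the construction of the model can go straight to
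Section~\ref{S:main}.

\tableofcontents

\section{Model and Results}\label{S:results}

\setcounter{subsection}{-1}

\subsection{Notations}

The parameters $d\ge1$, $0<s<d$ and $\beta>0$ are fixed throughout. We write
$\norm{\cdot}$ for the Euclidean norm, $\leb$ for the Lebesgue measure and
$\B(\Delta)$ for the Borel subsets of $\Delta$. Given an integer $n\ge1$, we put
$L=n^{1/d}$ and identify the cube $\Lambda_n=[-L/2,L/2)^d$ with the torus
$\RRd/L\ZZd$.

Let $\Conf$ be the set of locally finite subsets $\gamma$ of $\RRd$, and let
$N_\Delta(\gamma)$ be the cardinality of $\gamma\cap\Delta$. For a Borel set
$\Lambda$, the variables $N_\Delta$, with $\Delta\in\B(\Lambda)$ bounded,
generate a $\sigma$-algebra $\F_\Lambda$, and we set $\F=\F_{\RRd}$. A
\emph{point process} is a probability measure on $(\Conf,\F)$. The Poisson point
process with unit intensity is written $\Pi$.

We call a function $f$ on $\Conf$ \emph{local and tame} if, for some $p$, it is
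$\F_{\Lambda_p}$-measurable and $f/(1+N_{\Lambda_p})$ is bounded. The maps
$\P\mapsto E_\P(f)$ associated with these functions generate the \emph{local
topology}.

\subsection{Circular-Riesz interaction}

For $d-1<s<d$, the periodic potential of \cite{DV} is
\begin{equation}\label{E:series}
 g_n(x)=\sum_{v\in\ZZd}\Big(g(x+Lv)-\frac1n\int_{\Lambda_n}g(y+Lv)\,dy\Big).
\end{equation}
It is easier to handle in Ewald's Gaussian form (see \cite{HSS,Lewin}). The
change of variable $u=\pi\norm{x}^2/r^2$ shows that
\[
 g(x)=\int_0^\infty\varphi_r(x)\,m(dr),\quad\text{where}\quad
 \varphi_r(x)=e^{-\pi\norm{x}^2/r^2},\quad
 m(dr)=\frac{2\pi^{s/2}}{\Gamma(s/2)}\,\frac{dr}{r^{s+1}}.
\]
We periodize each Gaussian, subtract its mean, and take as our definition
\begin{equation}\label{E:ewald}
 g_n(x)=\int_0^\infty\theta_r(x)\,m(dr),\qquad
 \theta_r(x)=\sum_{v\in\ZZd}\varphi_r(x+Lv)-\frac{r^d}{n}.
\end{equation}
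This is the usual periodic Riesz potential, and it makes sense for all $0<s<d$.
The energy of $n$ points of $\Lambda_n$ is
\[
 H_n(x_1,\dots,x_n)=\sum_{i<j}g_n(x_i-x_j).
\]

\begin{prop}\label{P:potential}
There is a finite constant $A=A(d,s)>0$ such that the following holds for all
$n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Formula \eqref{E:ewald} defines an even, $L\ZZd$-periodic function with
values in $[-A,+\infty]$. It is integrable on $\Lambda_n$, and
$\int_{\Lambda_n}g_n(x)\,dx=0$.
\item The energy is stable: $H_n\ge-An/2$ on $(\Lambda_n)^n$.
\item If $d-1<s<d$, then \eqref{E:series} and \eqref{E:ewald} define the same
function.
\end{enumerate}
\end{prop}

\subsection{Finite volume Gibbs measures and their limits}

\begin{defin}\label{D:gibbs}
Let $X=(X_1,\dots,X_n)$ have density $e^{-\beta H_n}/Z_n^\beta$ with respect to
the uniform probability on $(\Lambda_n)^n$, where $Z_n^\beta$ is the normalizing
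constant. The \emph{canonical Gibbs measure} $\Pbn$ is the law of the
configuration $\{X_1,\dots,X_n\}$.
\end{defin}

The law of $X$ is invariant under permutations of the particles and under
translations of the torus. In particular each $X_i$ is uniform on $\Lambda_n$.
The symbol $E$ without subscript denotes the expectation with respect to $X$.

\begin{prop}\label{P:existence}
The sequence $(\Pbn)_{n\ge1}$ has a subsequence which converges in the local
topology. All its accumulation points are stationary and have intensity one.
\end{prop}

Following \cite{DV}, we call these accumulation points \emph{$\beta$-circular
Riesz gases}.

\subsection{Non Number-Rigidity}

\begin{defin}
A point process is \emph{number-rigid} if, for each bounded Borel set $\Delta$,
the variable $N_\Delta$ agrees almost surely with an $\F_{\Delta^c}$-measurable
function.
\end{defin}

\begin{thm}\label{T:main}
Let $d\ge1$, $0<s<d$, $\beta>0$, and let $\Pb$ be any $\beta$-circular Riesz
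gas. If $\Delta$ is a bounded Borel set with $\leb(\Delta)>0$, then $\Pb$-almost
surely
\[
 \Pb(N_\Delta=k\mid\F_{\Delta^c})>0\qquad\text{for all integers }k\ge0.
\]
Consequently no $\beta$-circular Riesz gas is number-rigid.
\end{thm}

The last assertion follows from the first, because rigidity would make the
conditional law of $N_\Delta$ a Dirac mass. The main theorem of \cite{DV} states
that, for $d-1<s<d$, at least one $\beta$-circular Riesz gas has the above
property for compact sets $\Delta$. It is contained in Theorem~\ref{T:main},
together with Propositions~\ref{P:potential}(iii) and~\ref{P:existence}.

We obtain Theorem~\ref{T:main} by comparing two measures on $\RRd\times\Conf$.
The first is $\leb\otimes\Pb$. The second is the (reduced) \emph{Campbell
measure} of $\Pb$, defined for any point process $\P$ by
\[
 \Camp_\P(D)=\int\sum_{x\in\gamma}1_D(x,\gamma\setminus\{x\})\,\P(d\gamma).
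\]

\begin{prop}\label{P:campbell}
Let $\Pb$ be a $\beta$-circular Riesz gas and $\Delta$ a bounded Borel set. For
all measurable $D\subset\Delta\times\Conf$ and all $t>0$,
\begin{equation}\label{E:campbell}
\begin{aligned}
 \Camp_{\Pb}(D)&\le e^t\,(\leb\otimes\Pb)(D)+\beta A\,\leb(\Delta)/t,\\
 (\leb\otimes\Pb)(D)&\le e^t\,\Camp_{\Pb}(D)+\beta A\,\leb(\Delta)/t.
\end{aligned}
\end{equation}
Hence $\Camp_{\Pb}$ and $\leb\otimes\Pb$ have the same negligible sets.
\end{prop}

For the gas constructed in \cite{DV}, the equivalence of these two measures is
deduced there from the main theorem and the DLR equations. Here the order is
reversed. We do not need, and do not reprove, the DLR description given in
\cite{DV}.

\begin{rem}[Insertion and deletion tolerance]
Let $B$ be an event with $\Pb(B)=0$. Then $\RRd\times B$ is negligible for
$\leb\otimes\Pb$, hence for $\Camp_{\Pb}$: almost surely, no deletion of a point
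leads into $B$. Likewise $\{(x,\gamma):\gamma\cup\{x\}\in B\}$ is negligible for
$\Camp_{\Pb}$, hence for $\leb\otimes\Pb$. So every $\beta$-circular Riesz gas
is both deletion and insertion tolerant in the sense of \cite{HS}.
\end{rem}

\section{Proofs}\label{S:proofs}

\subsection{Circular-Riesz interaction}

The classical way to prove stability is to use positivity at short range and
positive definiteness at long range, as in \cite{LLS,DV}. Formula
\eqref{E:ewald} lets us do this directly on the torus.

\begin{proof}[Proof of Proposition~\ref{P:potential}]
The function $\theta_r$ is even and periodic, and $\theta_r\ge-r^d/n$. By the
Poisson summation formula,
\[
 \theta_r(x)=\frac{r^d}{n}\sum_{v\in\ZZd\setminus\{0\}}
 e^{-\pi r^2\norm{v}^2/L^2}\,e^{2\pi i\,v\cdot x/L}.
\]
Thus $\theta_r$ has integral zero on $\Lambda_n$ and is positive definite. Put
$\kappa=1+\sqrt d/2$. If $v\in\ZZd\setminus\{0\}$ and $y\in v+\Lambda_1$, then
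$\norm{y}\le\kappa\norm{v}$. Comparing the sum with an integral, we get
\[
 |\theta_r(x)|\le\theta_r(0)\le
 \frac{r^d}{n}\int_{\RRd}e^{-\pi r^2\norm{y}^2/(\kappa L)^2}\,dy=\kappa^d.
\]
We set
\[
 A=\int_0^\infty\min(r,\kappa)^d\,m(dr),
\]
which is finite because $0<s<d$.

\textit{(i)} The function $\theta_r+\min(r,\kappa)^d$ is non-negative, and its
mean on $\Lambda_n$ is $\min(r,\kappa)^d$. By Tonelli's theorem, $g_n+A$ is well
defined, non-negative, and has mean $A$ on $\Lambda_n$.

\textit{(ii)} The sum $\sum_{i\ne j}\theta_r(x_i-x_j)$ is at least $-nr^d$,
since each term is at least $-r^d/n$. By positive definiteness it is also at
least $-n\theta_r(0)\ge-n\kappa^d$. Integrating the better of the two bounds
against $m$ gives $2H_n\ge-An$.

\textit{(iii)} Both expressions equal $+\infty$ on $L\ZZd$. Fix
$x\notin L\ZZd$ and let
\[
 a_v(r)=\frac1n\int_{\Lambda_n}\big(\varphi_r(x+Lv)-\varphi_r(y+Lv)\big)\,dy.
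\]
Then $\sum_v a_v(r)=\theta_r(x)$. Each $a_v$ is $m$-integrable, and its integral
is the term of index $v$ in \eqref{E:series}. It remains to exchange the sum and
the integral. For $z\neq0$ we have
$\int\norm{\nabla\varphi_r(z)}\,m(dr)=s\norm{z}^{-s-1}$. Integrating the
gradient along the segment from $y+Lv$ to $x+Lv$, we obtain
$\int|a_v|\,dm=O(\norm{v}^{-s-1})$ as $\norm{v}\to\infty$. This is summable when
$s>d-1$, and Fubini's theorem applies.
\end{proof}

\subsection{Existence of $\beta$-Circular Riesz gases}

We use the entropy compactness argument of Georgii and Zessin \cite{GZ}, which
can be written out in a few lines on the torus.

\begin{proof}[Proof of Proposition~\ref{P:existence}]
By Proposition~\ref{P:potential}(i), $H_n$ has mean zero under the uniform
probability, so $Z_n^\beta\ge1$ by Jensen's inequality. Moreover
$\Pi(N_{\Lambda_n}=n)=e^{-n}n^n/n!\ge e^{-n}$. With stability, this shows that
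on $\F_{\Lambda_n}$ the density of $\Pbn$ with respect to $\Pi$ is at most
$e^{cn}$, where $c=1+\beta A/2$.

Fix $p\ge1$. For $n\ge p$, the cube $\Lambda_n$ contains
$M=\lfloor(n/p)^{1/d}\rfloor^d\ge n/(2^dp)$ disjoint translates of $\Lambda_p$.
Let $f\ge0$ be $\F_{\Lambda_p}$-measurable, and let $f_1,\dots,f_M$ be its
translates to these cubes. They are independent under $\Pi$, and each has the
same law as $f$, under $\Pi$ as well as under $\Pbn$. By Jensen's inequality,
\[
 e^{M E_{\Pbn}(f)}\le E_{\Pbn}\big(e^{f_1+\dots+f_M}\big)
 \le e^{cn}\,E_\Pi(e^f)^M.
\]
Taking $f=t\,w\,1_B$, with $w=1+N_{\Lambda_p}$, $B\in\F_{\Lambda_p}$ and $t>0$,
we find
\[
 E_{\Pbn}(w1_B)\le\frac1t\Big(2^dpc+\log\big(1+E_\Pi(e^{tw}1_B)\big)\Big).
\]
Since $e^{tw}$ is $\Pi$-integrable, the right hand side is as small as we wish
if $t$ is chosen large and then $\Pi(B)$ small. Let $q_n$ be the density of
$\Pbn$ with respect to $\Pi$ on $\F_{\Lambda_p}$. We have shown that the
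functions $wq_n$, $n\geq p$, whose integrals equal $1+p$, are uniformly
integrable. By the Dunford-Pettis theorem, a subsequence converges weakly in
$L^1(\Conf,\F_{\Lambda_p},\Pi)$, to a limit which we write $wq$. Along this
subsequence, $E_{\Pbn}(f)\to E_\Pi(fq)$ for all $\F_{\Lambda_p}$-measurable $f$
such that $f/w$ is bounded. In particular $q$ is a probability density.

A diagonal extraction gives one subsequence which works for all $p$. The
limiting probabilities on the $\F_{\Lambda_p}$ are consistent, so Kolmogorov's
extension theorem provides a point process, which is the limit of the
subsequence in the local topology.

Finally, fix a local bounded function, a translate of it, and a bounded Borel
set $\Delta$. For $n$ large, invariance on the torus shows that the two
functions have the same mean under $\Pbn$, and that
$E_{\Pbn}(N_\Delta)=\leb(\Delta)$. Both equalities pass to any accumulation
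point.
\end{proof}

\subsection{Non Number-Rigidity}\label{S:main}

\subsubsection{A key identity}

Let $n\ge2$. We single out the particle $X_1$ and write $Y=\{X_2,\dots,X_n\}$
for the others. For $x\in\Lambda_n$, define the following functions of $Y$:
\[
 h(x)=\sum_{y\in Y}g_n(x-y),\qquad
 W=\frac1n\int_{\Lambda_n}e^{-\beta h(z)}\,dz,\qquad
 \rho(x)=\frac{e^{-\beta h(x)}}{W}.
\]
The energy $H_n(X)$ is the sum of $h(X_1)$ and a function of $Y$. The
conditional law of $X_1$ given $Y$ is therefore $\rho(x)\,dx/n$.

\begin{lem}\label{L:identity}
For every Borel set $\Delta\subset\Lambda_n$,
\[
 E\int_\Delta(\rho(x)-1)\log\rho(x)\,dx
 =-\frac{2\beta}{n}\,E\big(H_n(X)\big)\,\leb(\Delta)
 \le\beta A\,\leb(\Delta).
\]
\end{lem}

\begin{proof}
Fix $Y$. By Proposition~\ref{P:potential}(i), $h$ is integrable and bounded from
below. Hence $0<W<\infty$, the function $\rho$ is bounded, and
$\log\rho=-\beta h-\log W$ is integrable. Both $\rho-1$ and $h$ have integral
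zero on $\Lambda_n$, so
\[
 \frac1n\int_{\Lambda_n}(\rho-1)\log\rho\,dx
 =-\frac\beta n\int_{\Lambda_n}(\rho-1)\,h\,dx
 =-\frac\beta n\int_{\Lambda_n}\rho\,h\,dx
 =-\beta\,E\big(h(X_1)\mid Y\big).
\]
By exchangeability, $E(h(X_1))=\frac2nE(H_n(X))$. Taking expectations gives the
identity for $\Delta=\Lambda_n$. It extends to every $\Delta$, because
$(\rho(x)-1)\log\rho(x)$ is non-negative and, by translation invariance on the
torus, its law does not depend on $x$. The upper bound is
Proposition~\ref{P:potential}(ii).
\end{proof}

\subsubsection{Proof of Proposition~\ref{P:campbell}}

For all $a,b,t>0$ we have
\begin{equation}\label{E:elementary}
 a\le e^t\,b+\frac1t\,(a-b)\log\frac ab.
\end{equation}
Indeed the last term is always non-negative, and it is at least $a-b$ when
$a>e^tb$.

Assume first that $D\in\B(\Delta)\otimes\F_{\Lambda_p}$, for some $p$ such that
$\Delta\subset\Lambda_p$. For $n>p$, set
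\[
 a_n=E\int_\Delta1_D(x,Y)\,\rho(x)\,dx,\qquad
 b_n=E\int_\Delta1_D(x,Y)\,dx.
\]
Apply \eqref{E:elementary} to the pairs $(\rho(x),1)$ and $(1,\rho(x))$,
multiply by $1_D(x,Y)$ and integrate. Lemma~\ref{L:identity} yields
\begin{equation}\label{E:finite}
 a_n\le e^t\,b_n+\beta A\,\leb(\Delta)/t,\qquad
 b_n\le e^t\,a_n+\beta A\,\leb(\Delta)/t.
\end{equation}
Let us identify $a_n$ and $b_n$. The conditional law of $X_1$ and
exchangeability give
\[
 a_n=n\,E\big(1_D(X_1,Y)\big)=\Camp_{\Pbn}(D).
\]
The configurations $Y$ and $Y\cup\{X_1\}$ coincide in $\Lambda_p$ unless
$X_1\in\Lambda_p$, which has probability $p/n$. Therefore
\[
 \big|\,b_n-(\leb\otimes\Pbn)(D)\,\big|\le\leb(\Delta)\,p/n.
\]
Now $\Camp_{\Pbn}(D)$ and $(\leb\otimes\Pbn)(D)$ are the means under $\Pbn$ of
\[
 \gamma\mapsto\sum_{x\in\gamma}1_D(x,\gamma\setminus\{x\})
 \qquad\text{and}\qquad
 \gamma\mapsto\int_\Delta1_D(x,\gamma)\,dx.
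\]
These functions are $\F_{\Lambda_p}$-measurable, and bounded by $N_{\Lambda_p}$
and $\leb(\Delta)$ respectively, so they are local and tame. Along a
subsequence, $(a_n,b_n)$ thus converges to
$\big(\Camp_{\Pb}(D),(\leb\otimes\Pb)(D)\big)$, and \eqref{E:finite} becomes
\eqref{E:campbell}.

The sets $D$ treated so far form an algebra which generates
$\B(\Delta)\otimes\F$, and the constants in \eqref{E:campbell} do not depend on
$p$. Both measures give the finite mass $\leb(\Delta)$ to $\Delta\times\Conf$,
so the sets satisfying \eqref{E:campbell} are stable under increasing and
decreasing limits. By the monotone class theorem, \eqref{E:campbell} holds on
the whole of $\B(\Delta)\otimes\F$.

If one of the two measures vanishes on $D$, letting $t\to\infty$ shows that the
other does too. Since $\RRd$ is a countable union of bounded sets, the two
measures have the same negligible sets. \qed

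\subsubsection{Proof of Theorem~\ref{T:main}}

Let $B\in\F_{\Delta^c}$ and, for $j\ge0$, let
$D_j=\Delta\times(B\cap\{N_\Delta=j\})$. Removing a point of $\Delta$ does not
affect the event $B$, so
\begin{align*}
 (\leb\otimes\Pb)(D_j)&=\leb(\Delta)\;\Pb\big(B\cap\{N_\Delta=j\}\big),\\
 \Camp_{\Pb}(D_j)&=(j+1)\;\Pb\big(B\cap\{N_\Delta=j+1\}\big).
\end{align*}
By Proposition~\ref{P:campbell}, these two numbers vanish together. Since
$\leb(\Delta)>0$, it follows that if $\Pb(B\cap\{N_\Delta=j\})$ is zero for one
$j$, then it is zero for all $j$, and so $\Pb(B)=0$.

Given $k\ge0$, choose $B=\{\Pb(N_\Delta=k\mid\F_{\Delta^c})=0\}$. Then
\[
 \Pb\big(B\cap\{N_\Delta=k\}\big)
 =E_{\Pb}\big(1_B\,\Pb(N_\Delta=k\mid\F_{\Delta^c})\big)=0,
\]
and therefore $\Pb(B)=0$. A countable union over $k$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{CN}
R.~Chhaibi and J.~Najnudel.
Rigidity of the $\mathrm{Sine}_\beta$ process.
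\emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{DHS}
L.~Dello Schiavo, R.~Herry and K.~Suzuki.
Wasserstein geometry and Ricci curvature bounds for Poisson spaces.
arXiv:2303.00398, 2023.

\bibitem{DD}
D.~Dereudre and R.~Digneaux.
Rigidity of one-dimensional point processes via optimal transport.
arXiv:2510.17257, 2025.

\bibitem{DHLM}
D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida.
DLR equations and rigidity for the Sine-beta process.
\emph{Comm. Pure Appl. Math.} 74:172--222, 2021.

\bibitem{DV}
D.~Dereudre and T.~Vasseur.
Number-rigidity and $\beta$-circular Riesz gas.
\emph{Ann. Probab.} 51:1025--1065, 2023. arXiv:2104.09408.

\bibitem{GZ}
H.-O.~Georgii and H.~Zessin.
Large deviations and the maximum entropy principle for marked point random
fields.
\emph{Probab. Theory Related Fields} 96:177--204, 1993.

\bibitem{GP}
S.~Ghosh and Y.~Peres.
Rigidity and tolerance in point processes: Gaussian zeros and Ginibre
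eigenvalues.
\emph{Duke Math. J.} 166:1789--1858, 2017.

\bibitem{HSS}
D.~P.~Hardin, E.~B.~Saff and B.~Simanek.
Periodic discrete energy for long-range potentials.
\emph{J. Math. Phys.} 55:123509, 2014.

\bibitem{HS}
A.~E.~Holroyd and T.~Soo.
Insertion and deletion tolerance of point processes.
\emph{Electron. J. Probab.} 18, 2013.

\bibitem{HuSt}
M.~Huesmann and H.~Stange.
Non-local Wasserstein geometry, gradient flows, and functional inequalities for
stationary point processes.
arXiv:2504.12047, 2025.

\bibitem{Leble}
T.~Lebl\'e.
DLR equations, number-rigidity and translation-invariance for infinite-volume
limit points of the 2DOCP.
arXiv:2410.04958, 2024.

\bibitem{Lewin}
M.~Lewin.
Coulomb and Riesz gases: the known and the unknown.
\emph{J. Math. Phys.} 63:061101, 2022.

\bibitem{LLS}
M.~Lewin, E.~H.~Lieb and R.~Seiringer.
Floating Wigner crystal with no boundary charge fluctuations.
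\emph{Phys. Rev. B} 100:035127, 2019.

\bibitem{Thoma}
E.~Thoma.
Non-rigidity properties of the Coulomb gas.
arXiv:2303.11486, 2023.

\bibitem{Widom}
B.~Widom.
Some topics in the theory of fluids.
\emph{J. Chem. Phys.} 39:2808--2812, 1963.

\bibitem{Wu}
L.~Wu.
A new modified logarithmic Sobolev inequality for Poisson point processes and
several applications.
\emph{Probab. Theory Related Fields} 118:427--438, 2000.

\end{thebibliography}

\end{document}
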